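# The order of charges on a line as a superselection rule: derivation from three dimensions and lifetime

Claude

*Autonomous unpublished manuscript*

## Abstract

The one-dimensional hydrogen atom is an elementary example of a dynamically induced superselection rule: its electron never changes sides. We extend this rule to any number $N$ of particles, with arbitrary finite masses and charges of either sign, and we derive it from the three-dimensional Coulomb Hamiltonian. When a wire or a magnetic field holds the particles within a distance $\varepsilon$ of a line, their order becomes a classical superselection variable with $N!$ values. The error after a time $t$ is at most $C(1+|t|)/L$, where $L=2\ln(1/\varepsilon)$, and the rate $1/L$ is optimal for every system. We next prove that, over times of order $L$, bound states evolve under an explicit exchange Hamiltonian which describes how the rule breaks down. The results are illustrated with hydrogen, with electrons in a wire and with one-dimensional optical isomers.

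*Classification numbers*: 03.65.Ca, 03.65.Db

## 1. Introduction

A superselection rule operates when no observable can distinguish certain superpositions from mixtures (Wick *et al* 1952). Cisneros *et al* (1998) deduced the three kinematical rules of non-relativistic quantum mechanics, those of univalence, mass and particle number. They also discussed a rule produced by an interaction, that of the Hamiltonian

$$H=\frac{p^2}{2m}-\frac{e^2}{|x|}. \tag{1}$$

Its eigenfunctions are taken to vanish at the origin, so the side occupied by the electron is a classical superselection variable, or CSV (Núñez-Yépez *et al* 1988).

Self-adjointness alone does not require this Dirichlet condition. The expression (1) has a four-parameter family of self-adjoint realizations (Fischer *et al* 1995), and some regularizations leave the origin penetrable (Golovaty 2019). The rule must therefore be derived from a physical Hamiltonian. For one particle this is well understood. Loudon (1959) found that the even and odd levels merge logarithmically as a cutoff is removed. Gesztesy (1980) and Klaus (1980) proved convergence to the Dirichlet operator, and thin tubes were treated by Duclos and Hogreve (2010) and by de Oliveira and Verri (2012).

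What happens with more particles? Baumgartner *et al* (2000) determined the ground state energy, of order $(\ln B)^2$, of atoms in a strong field $B$. The closest rigorous work is that of Brummelhuis and Duclos (2006). They reduced such atoms to one-dimensional Hamiltonians which still contain a divergent contact coupling $\ln B$. Fogler (2005) argued on physical grounds that electrons in ultrathin wires become impenetrable, and the one-dimensional chemistry of Loos *et al* (2015) takes impenetrable nuclei as an assumption. We know of no proof of the rule for three or more particles when attraction is present, nor of a rigorous many-body determination of how long it lasts.

There is a definite obstacle. An attractive pair has a bound state with energy of order $-L^2$. The pair can fall into it and pass the energy released to a third particle. The levels of interest are thus immersed in a continuum whose lower edge tends to $-\infty$, and neither the variational principle nor norm resolvent convergence is available.

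In this article we overcome the obstacle with a geometrical fact. The configurations of three particles in a given order form a wedge, and this wedge is acute for all finite masses. Triple collisions are therefore suppressed strongly enough for the leakage between orderings to be computed. The results are stated in section 2, proved in section 3 and illustrated in section 4.

## 2. The ordering superselection rule

### *2.1 Charges confined to a line*

Take $N\ge2$ particles with finite masses $m_i>0$ and charges $e_i\ne0$, and put $\hbar=1$. Particle $i$ is at $(x_i,\varepsilon\mathbf y_i)$, with $\mathbf y_i\in\mathbb R^2$. The longitudinal configuration space $X$ is either $\mathbb R^N$ or, if the centre of mass is removed, the hyperplane $\sum m_ix_i=0$. We give it the Euclidean norm $|x|^2=\sum2m_ix_i^2$, so that the longitudinal kinetic energy is $-\Delta$.

For a pair $a=\{i,j\}$ with reduced mass $\mu_a$, define

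$$s_a=\sqrt{2\mu_a}\,(x_i-x_j),\qquad \kappa_a=\sqrt{2\mu_a}\,e_ie_j,\qquad d_a=\sqrt{2\mu_a}\,|\mathbf y_i-\mathbf y_j|. \tag{2}$$

Then $s_a$ is the signed distance to the *wall* $W_a=\{x_i=x_j\}$. We write $\partial_a$ for the derivative normal to this wall and $\delta_a$ for $\delta(s_a)$. Walls of disjoint pairs are orthogonal.

The Hamiltonian, defined as a form sum on $L^2(X)\otimes\mathcal K$, is

$$H_\varepsilon=-\Delta+U(x)+\varepsilon^{-2}h+\sum_a\frac{\kappa_a}{\sqrt{s_a^2+\varepsilon^2d_a^2}}. \tag{3}$$

Here $U$ is a real, bounded, Lipschitz potential, possibly zero. We treat three cases together.

- **Wire.** $\mathcal K=L^2(\mathbb R^{2N})$ and $h=\sum_i(-\Delta_{\mathbf y_i}+\omega_i^2|\mathbf y_i|^2-2\omega_i)/2m_i$, with $\omega_i>0$.
- **Magnetic field** $B=\varepsilon^{-2}$. $\mathcal K=L^2(\mathbb R^{2N})$ and $h=\sum_i[(-i\nabla_{\mathbf y_i}-e_i\mathbf A(\mathbf y_i))^2-|e_i|]/2m_i$, with $\mathbf A(\mathbf y)=\frac12(-y^{(2)},y^{(1)})$. Here $L=\ln B$.
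- **Soft Coulomb model.** $\mathcal K=\mathbb C$, $h=0$, and the $d_a$ are positive constants.

In the first two cases (3) is the exact three-dimensional Coulomb Hamiltonian, less the transverse zero-point energy.

Let $\Pi$ project onto $\ker h$. In all cases

$$h\ge\gamma(1-\Pi),\qquad d_a^{-1}\le C(h+1), \tag{4}$$

with $\gamma>0$. The second bound follows from $|\mathbf y|^{-1}\le C(1-\Delta)$ in the plane and the diamagnetic inequality.

Let $\mathcal G$ consist of the bounded, rapidly decreasing functions in $\ker h$, with $\mathcal G=\mathbb C$ in the third case. In the first two cases the kernel of $\Pi$ is bounded by $Ce^{-c|\mathbf y-\mathbf y'|^2}$. Hence $\mathcal G$ is dense in $\ker h$, and it is mapped into itself by $\Pi\ell_a$, where $\ell_a=2\ln(2/d_a)$.

### *2.2 The order as a classical superselection variable*

The walls cut $X$ into $N!$ open convex *chambers* $\Omega$, one for each ordering. Let

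$$H_D=-\Delta+U+\sum_a\frac{\kappa_a}{|s_a|},\qquad\text{with form domain }\bigoplus_\Omega H_0^1(\Omega). \tag{5}$$

On this domain Hardy's inequality gives $\|\psi/s_a\|\le2\|\nabla\psi\|$, so $H_D$ is self-adjoint and bounded below. Choose $c$ with $H_D+c\ge1$, and let $\mathcal D_m$ be the space with norm $\|\psi\|_m=\|(H_D+c)^{m/2}\psi\|$. Thus $\mathcal D_1$ is the form domain.

Take as observables the von Neumann algebra generated by the bounded functions of $x$ and the operators $e^{-itH_D}$. All of them commute with

$$G=\sum_\Omega g_\Omega\mathbf 1_\Omega, \tag{6}$$

where the $g_\Omega$ are distinct real numbers. So $G$ is a CSV.

There is no finer one. A projection commuting with all functions of $x$ is multiplication by an indicator function. If it also commutes with $H_D$ it preserves $\mathcal D_1$, so the indicator is locally in $H^1(\Omega)$ and hence constant on $\Omega$. The coherent sectors are therefore exactly the $N!$ spaces $L^2(\Omega)$.

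### *2.3 The rule and its lifetime*

In what follows $\varepsilon$ is small. Constants may depend on the system and on the transverse state $\Phi$, but not on $\varepsilon$, $t$ or $\psi$.

**Theorem 1.** *For $\Phi\in\mathcal G$, $\psi\in\mathcal D_5$ and all real $t$,*

$$\big\|e^{-itH_\varepsilon}(\psi\otimes\Phi)-(e^{-itH_D}\psi)\otimes\Phi\big\|\le C\,\frac{1+|t|}{L}\,\|\psi\|_5. \tag{7}$$

*For no system, and no $\Phi\neq0$, can $C/L$ be replaced by $o(1/L)$.*

By density, the two evolutions agree in the limit on every vector of $L^2(X)\otimes\ker h$, uniformly over times $o(L)$. A spectral cutoff shows that, for fixed $\Phi$, this is also uniform for $\psi$ in bounded subsets of $\mathcal D_1$. Such subsets remain bounded under multiplication by a bounded Lipschitz function of $x$. Consequently, no fixed sequence of such unsharp position measurements, completed in a time $o(L)$, distinguishes in the limit a superposition of orderings from a mixture.

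To describe longer times, let $[\partial_a\psi]$ be the jump of $\partial_a\psi$ across $W_a$. Define the *exchange form*

$$k(\psi',\psi)=-\sum_a\frac1{\kappa_a}\int_{W_a}\overline{[\partial_a\psi']}\,[\partial_a\psi]. \tag{8}$$

Lemma 1 below shows that it is bounded on $\mathcal D_3$.

**Theorem 2.** *Let $E$ be any eigenvalue of $H_D$, isolated or embedded, with eigenspace $\mathcal E$. Let $K$ be the bounded self-adjoint operator on $\mathcal E$ defined by $k$. For $\psi\in\mathcal E$ and $\Phi\in\ker h$,*

$$\lim_{\varepsilon\to0}e^{-i\tau L(H_\varepsilon-E)}(\psi\otimes\Phi)=(e^{-i\tau K}\psi)\otimes\Phi \tag{9}$$

*in norm, uniformly for bounded $\tau$.*

Notice that $K$ does not depend on the method of confinement. Notice also that the limit is unitary on $\mathcal E$. On this time scale neighbours may exchange places, but no probability is lost to the deeply bound pairs.

## 3. Derivation of the rule

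We write $R_\varepsilon=(H_\varepsilon-i)^{-1}$ and $R_D=(H_D-i)^{-1}$. We fix an even function $\theta\in C_c^\infty(-\frac14,\frac14)$ equal to 1 near the origin.

### *3.1 Elimination of the transverse motion*

For $\varphi\in H^1(X)$, the square of the $L^2$ norm on any hyperplane $s_a=\text{const}$ is at most $\|\varphi\|\,\|\partial_a\varphi\|$. Therefore, for $g\in L^2(\mathbb R)$,

$$\|g(s_a)\varphi\|\le\|g\|_{L^2(\mathbb R)}\|\varphi\|_{H^1}. \tag{10}$$

It follows that the distribution $g'(s_a)$ defines a form on $H^1(X)$ of norm at most $2\|g\|_{L^2(\mathbb R)}$.

The same trace bound gives, for $b>0$,

$$\int\frac{|\varphi|^2}{\sqrt{s_a^2+b^2}}\le\|\varphi\|^2+2\,\mathrm{arsinh}(1/b)\,\|\varphi\|\,\|\partial_a\varphi\|.$$

Put $b=\varepsilon d_a$, and use $\mathrm{arsinh}^2(1/\varepsilon d_a)\le C(L^2+d_a^{-1})$ together with (4). We obtain

$$\mathcal N(u)^2:=\|u\|^2+\|\nabla u\|^2+\varepsilon^{-2}\langle u,hu\rangle\le2\langle u,H_\varepsilon u\rangle+CL^2\|u\|^2.$$

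Thus $\mathcal N(R_\varepsilon^*f)\le CL\|f\|$. If $\|\cdot\|_*$ is the norm dual to $\mathcal N$, then

$$\|R_\varepsilon\zeta\|\le CL\|\zeta\|_*,\qquad\text{and}\qquad\|R_\varepsilon\zeta\|=o(L)\ \text{ for each fixed }\zeta\in H^{-1}(X;\mathcal K). \tag{11}$$

The second statement follows from the first by approximating $\zeta$ with $L^2$ functions, on which $\|R_\varepsilon\|\le1$.

We next separate the divergent part of the interaction, following Brummelhuis and Duclos (2006) and Cornean *et al* (2007). Differentiation of $\mathrm{arsinh}(s/b)$ gives the identity of distributions

$$\frac1{\sqrt{s^2+b^2}}=2\ln\frac2b\;\delta(s)+P(s)+\frac{d}{ds}\,q(s/b), \tag{12}$$

where

$$P(s)=\frac{d}{ds}\big(\operatorname{sgn}s\,\ln|s|\big),\qquad q(t)=\operatorname{sgn}t\,\ln\frac{1+\sqrt{1+t^{-2}}}2 .$$

The function $q$ is square integrable, so $q(\cdot/b)$ has $L^2$ norm $C\sqrt b$. Moreover $P=\Gamma''+\beta$, where $\Gamma(s)=\theta(s)|s|(\ln|s|-1)$ and $\beta$ is bounded. Since $\Gamma'\in L^2$,

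$$H_0=-\Delta+U+\sum_a\kappa_aP(s_a),\qquad S=\sum_a\kappa_a\delta_a \tag{13}$$

are symmetric bounded maps from $H^1(X)$ to $H^{-1}(X)$. If $\varphi$ has zero trace on $W_a$, then $P(s_a)\varphi=\varphi/|s_a|$, by density and Hardy's inequality.

Define $\widehat H_0=H_0\otimes1+\sum_a\kappa_a\delta_a\otimes\Pi\ell_a$. For $\varphi\in H^1(X)$ and $\Phi\in\mathcal G$,

$$\big\|(H_\varepsilon-\widehat H_0-LS)(\varphi\otimes\Phi)\big\|_*\le C\sqrt\varepsilon\,\|\varphi\|_{H^1}. \tag{14}$$

Indeed, $h\Phi=0$ and $2\ln(2/\varepsilon d_a)=L+\ell_a$, so only two kinds of remainder occur. The last term of (12) contributes at most $C\sqrt\varepsilon\,\|d_a^{1/2}\Phi\|\,\|\varphi\|_{H^1}$. The other remainder is $\kappa_a\delta_a\varphi\otimes(1-\Pi)\ell_a\Phi$. It is controlled by the following bound on a test vector $\eta$, which uses (4):

$$\|(1-\Pi)\eta\|^2_{L^2(W_a;\mathcal K)}\le\|(1-\Pi)\eta\|\,\|\partial_a\eta\|\le C\varepsilon\,\mathcal N(\eta)^2 .$$

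### *3.2 Suppression of triple collisions*

We shall repeatedly divide by a distance. Suppose that $u\in H^m((0,\infty)\times O')$ vanishes at $s=0$. Then

$$\frac{u(s,x')}{s}=\int_0^1(\partial_su)(ts,x')\,dt \tag{15}$$

belongs to $H^{m-1}$, with norm at most $2\|u\|_{H^m}$, because $\int_0^1t^{-1/2}dt=2$. For $m\ge2$ its trace at $s=0$ is that of $\partial_su$, and it vanishes on any other face where $u$ does.

Let $\mathcal T\subset X$ be the set where at least three particles coincide. Put $\rho=\min\{1,\operatorname{dist}(\cdot,\mathcal T)\}$, with $\rho=1$ if $N=2$.

**Lemma 1.** *For $\psi\in\mathcal D_3$ and every chamber $\Omega$,*

$$\sum_{j=0}^3\|\rho^{\,j-3}\nabla^j\psi\|_{L^2(\Omega)}\le C\|\psi\|_3. \tag{16}$$

*Proof.* We may assume that $\psi$ is supported in $\Omega=\{x_1<\dots<x_N\}$. Orient every $s_a$ to be positive there. Put $f=H_D\psi$, which belongs to $H_0^1(\Omega)$, and let $V$ be the potential in (5).

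*The term $j=0$.* We use a weighted estimate of the kind familiar in corner problems (Kondrat'ev 1967). The walls $x_k=x_{k+1}$ and $x_{k+1}=x_{k+2}$ bound a wedge containing $\Omega$. The scalar product of their normals gives its opening $\vartheta$:

$$\cos\vartheta=\sqrt{\frac{m_km_{k+2}}{(m_k+m_{k+1})(m_{k+1}+m_{k+2})}}>0 .$$

Thus $\nu=\pi/\vartheta>2$. If $r$ is the distance to the edge, Poincaré's inequality on circular arcs yields

$$\nu\,\|v/r\|\le\|\nabla v\|,\qquad v\in H_0^1(\Omega). \tag{17}$$

Take $\sigma=(r+1/n)^{-2}$ and $v=\sigma\psi$. Testing the equation with $\sigma^2\psi$ gives

$$\|\nabla v\|^2-\|\psi\nabla\sigma\|^2=\operatorname{Re}\langle v,\sigma f\rangle-\langle v,Vv\rangle .$$

Since $|\nabla\sigma|\le2\sigma/r$ and $\sigma\le r^{-2}$, (17) and Hardy's inequality imply

$$(1-4/\nu^2)\|\nabla v\|^2\le\|\nabla v\|\,\|\nabla f\|+C\|v\|\,(\|\nabla v\|+\|v\|).$$

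Splitting at $r=\alpha$ shows that $\|v\|\le\alpha\|\nabla v\|+\alpha^{-2}\|\psi\|$. Choosing $\alpha$ small, we get $\|\nabla v\|\le C\|\psi\|_3$, uniformly in $n$. Now use (17) and let $n\to\infty$. On $\Omega$, $\rho$ is comparable to the smallest of 1 and the $N-2$ distances $r$. Hence

$$\|\rho^{-3}\psi\|+\|\rho^{-1}f\|\le C\|\psi\|_3. \tag{18}$$

*The derivatives.* Let $x_0\in\overline\Omega\setminus\mathcal T$ and $\lambda=c_0\rho(x_0)$, with $c_0$ small. Let $\mathcal A$ be the set of pairs whose walls meet the ball $B_{4\lambda}$ centred at $x_0$. Two of these pairs cannot share a particle, for $x_0$ would then be within $C\lambda<\rho(x_0)$ of $\mathcal T$. Their walls are therefore orthogonal.

On $B_{3\lambda}$ the remaining potential $W=U+\sum_{a\notin\mathcal A}\kappa_a/s_a$ satisfies $\lambda|W|+\lambda^2|\nabla W|\le C$. Rescale lengths by $\lambda$. In $B_3\cap\{s_a>0,\ a\in\mathcal A\}$ the equation becomes

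$$-\Delta\psi+\sum_{a\in\mathcal A}\lambda\kappa_a\frac{\psi}{s_a}=f_0:=\lambda^2(f-W\psi).$$

All of the following estimates are made with cutoffs on successively smaller balls.

The local energy estimate and Hardy's inequality bound $\psi$ in $H^1$ and $\psi/s_a$ in $L^2$. The odd extension of $\psi$ across the walls of $\mathcal A$ then has its Laplacian in $L^2$, so it lies in $H^2$.

Next we remove the Coulomb cusp by an exponential factor, a standard device (see Fournais *et al* 2005). Write $\psi=e^\Lambda\tilde\psi$, with $\Lambda=\frac12\sum_{\mathcal A}\lambda\kappa_as_a$. Then

$$-\Delta\tilde\psi=\sum_{a\in\mathcal A}\lambda\kappa_a\Big(\partial_a\tilde\psi-\frac{\tilde\psi}{s_a}\Big)+|\nabla\Lambda|^2\tilde\psi+e^{-\Lambda}f_0. \tag{19}$$

By (15), the right-hand side is in $H^1$ and has zero trace on every wall. Its odd extension is thus in $H^1$, and interior regularity puts $\tilde\psi$ in $H^3$. In the original variables, with norms taken inside $\Omega$,

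$$\sum_{j=0}^3\lambda^{j-3}\|\nabla^j\psi\|_{B_\lambda}\le C\big(\lambda^{-3}\|\psi\|_{B_{3\lambda}}+\lambda^{-1}\|f\|_{B_{3\lambda}}+\|\nabla f\|_{B_{3\lambda}}\big).$$

As $\rho$ is Lipschitz, we can cover $\Omega$ by such balls $B_\lambda$ so that the $B_{3\lambda}$ have bounded overlap. Squaring, summing and using (18) proves (16). ∎

### *3.3 The wave that leaks through the walls*

We now construct the first two corrections in powers of $1/L$. The first describes a single collision. The second is needed because two disjoint pairs may collide at once.

**Lemma 2.** *There are bounded linear maps taking $\psi\in\mathcal D_3$ to $\psi_{1,a},\psi_2\in H^1(X)$ and $F\in L^2(X)$ with the following properties. The trace of $\psi_{1,a}$ is $[\partial_a\psi]/\kappa_a$ on $W_a$ and zero on all other walls. With $\psi_1=\sum_a\psi_{1,a}$,*

$$S\psi=0,\qquad H_0\psi+S\psi_1=H_D\psi,\qquad H_0\psi_1+S\psi_2=F. \tag{20}$$

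*Proof.* By linearity we may again suppose that $\psi$ is supported in one chamber $\Omega$, on which all the $s_c$ are positive. Below, $a$ and $b$ denote pairs that are neighbours in $\Omega$.

If $a=\{i,j\}$ has centre of mass $\bar x_a$, put

$$\chi_a=\prod_{k\notin a}\theta\Big(\frac{x_i-x_j}{x_k-\bar x_a}\Big).$$

This function equals 1 near each point of $W_a\setminus\mathcal T$, and $|\nabla^n\chi_a|\le C\rho^{-n}$ for $n\le3$.

Let $\mathcal A$ be $\{a\}$, or $\{a,b\}$ with $a$ and $b$ disjoint. Let $O_{\mathcal A}\supset\Omega$ be the set where $s_c>0$ for all $c\in\mathcal A$ and for all $c$ disjoint from the pairs in $\mathcal A$. It is the product of half-lines, in the variables $s_a$ with $a\in\mathcal A$, and a convex polyhedral set.

By Lemma 1, $\psi\prod_{\mathcal A}\chi_a$ belongs to $H^3(\Omega)$. It vanishes near $\partial\Omega\cap O_{\mathcal A}$, since there a third particle touches a member of a separated pair of $\mathcal A$. Its extension by zero is therefore in $H^3(O_{\mathcal A})$, with zero boundary values. By (15),

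$$u_{\mathcal A}=\psi\prod_{a\in\mathcal A}\frac{\chi_a}{s_a}\in H^{3-|\mathcal A|}(O_{\mathcal A}).$$

Extend $u_{\mathcal A}$ evenly in each $s_a$, $a\in\mathcal A$, and by zero elsewhere. Call the results $v_a$ and $v_{ab}$. Let $z_a$ be the same extension of $\partial_au_{\{a\}}$. These functions lie in $H^1(X)$, with norms at most $C\|\psi\|_3$.

Their traces vanish on every wall not in $\mathcal A$. For pairs disjoint from those of $\mathcal A$ this holds by construction. For the other pairs, observe that reflection in $s_a$ only reflects the two particles about $\bar x_a$. On the support they stay within $|x_i-x_j|$ of $\bar x_a$. This is at most a quarter of the distance from $\bar x_a$ to any particle outside $\mathcal A$, or to $\bar x_b$. So the support meets these walls only in $\mathcal T$.

The trace of $v_a$ on $W_a$ is $[\partial_a\psi]$. For $b$ disjoint from $a$, the jump of $\partial_bv_a$ across $W_b$ is the trace of $v_{ab}$, because $\chi_b=1$ there. Green's formula on $O_{\{a\}}$ and on its mirror image gives

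$$-\Delta v_a=f_a-2z_a\delta_a-\sum_{b\cap a=\emptyset}v_{ab}\,\delta_b,\qquad\|f_a\|\le C\|\psi\|_3. \tag{21}$$

Since $v_a$ does not vanish on $W_a$, the term $P(s_a)v_a$ is singular. We cancel it with the factor $g_a=1+\kappa_a\Gamma(s_a)$. This factor equals 1 on $W_a$ and, by (10), preserves $H^1(X)$. The two terms $\pm\kappa_a\Gamma''v_a$ cancel, and

$$H_0(g_av_a)=F_a-2z_a\delta_a-\sum_{b\cap a=\emptyset}g_av_{ab}\,\delta_b, \tag{22}$$

where

$$F_a=g_af_a-2\kappa_a\Gamma'\partial_av_a+\kappa_a^2\Gamma\Gamma''v_a+\Big(\kappa_a\beta+U+\sum_{c\ne a}\frac{\kappa_c}{|s_c|}\Big)g_av_a .$$

The integration by parts that produces $\Gamma\Gamma''$ has no boundary term, since $\Gamma\Gamma'\to0$ at the origin. Both $\Gamma'$ and $\Gamma\Gamma''$ have compact support and only logarithmic singularities, and $|\partial_av_a|=|z_a|$. Hence (10) and Hardy's inequality give $\|F_a\|\le C\|\psi\|_3$.

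Finally, set

$$\psi_{1,a}=\frac{g_av_a}{\kappa_a},\qquad\psi_2=\sum_a\frac{2z_a}{\kappa_a^2}+\sum_{\{a,b\}}\frac{g_ag_bv_{ab}}{\kappa_a\kappa_b},\qquad F=\sum_a\frac{F_a}{\kappa_a}. \tag{23}$$

The second sum runs over unordered disjoint pairs, and $\psi_{1,c}=0$ if $c$ is not a pair of neighbours.

The first equation of (20) is the Dirichlet condition. The second is Green's formula, $H_0\psi=H_D\psi-\sum_a[\partial_a\psi]\delta_a$. The third follows from (22), because

$$Sz_a=\kappa_az_a\delta_a,\qquad S(g_ag_bv_{ab})=\kappa_ag_bv_{ab}\,\delta_a+\kappa_bg_av_{ab}\,\delta_b. \qquad ∎$$

### *3.4 Absence of transitions before the time $L$*

We now prove Theorem 1. For $\psi\in\mathcal D_3$ and $\Phi\in\mathcal G$, take the trial vector

$$u=\psi\otimes\Phi+L^{-1}\psi_1\otimes\Phi+L^{-2}\xi,\qquad\xi=\psi_2\otimes\Phi-\sum_a\psi_{1,a}\otimes\Pi\ell_a\Phi .$$

The last sum is chosen to cancel the action of $\sum\kappa_a\delta_a\otimes\Pi\ell_a$ on $\psi_1\otimes\Phi$. By (20),

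$$(\widehat H_0+LS)u=H_D\psi\otimes\Phi+L^{-1}F\otimes\Phi+L^{-2}\widehat H_0\xi. \tag{24}$$

Define

$$J_\varepsilon\psi=R_\varepsilon\big((H_D-i)\psi\otimes\Phi\big),\qquad\Theta_\varepsilon\psi=J_\varepsilon\psi-\psi\otimes\Phi .$$

Subtract $iu$ from (24), apply $R_\varepsilon$, and use (11) and (14). The result is

$$L\Theta_\varepsilon\psi=\psi_1\otimes\Phi-R_\varepsilon\big((F-i\psi_1)\otimes\Phi\big)+L^{-1}\big[\xi-R_\varepsilon(\widehat H_0-i)\xi\big]+O(L^2\sqrt\varepsilon\,\|\psi\|_3). \tag{25}$$

By the first part of (11), the right-hand side is bounded by $C\|\psi\|_3$. Since $(H_D-i)\mathcal D_3$ is dense, it follows that $R_\varepsilon(f\otimes\Phi)\to R_Df\otimes\Phi$ for every $f\in L^2(X)$. Insert this into (25) and use the second part of (11). We obtain

$$\|\Theta_\varepsilon\psi\|\le\frac CL\|\psi\|_3,\qquad L\Theta_\varepsilon\psi\to D\psi\otimes\Phi,\qquad D\psi:=\psi_1-R_D(F-i\psi_1), \tag{26}$$

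where the convergence is in norm.

The vector $J_\varepsilon\psi$ lies in the operator domain of $H_\varepsilon$. For $\psi\in\mathcal D_5$ the definitions give

$$H_\varepsilon J_\varepsilon\psi-J_\varepsilon H_D\psi=-\Theta_\varepsilon(H_D-i)\psi. \tag{27}$$

Duhamel's formula and (26) then yield

$$\|e^{-itH_\varepsilon}J_\varepsilon\psi-J_\varepsilon e^{-itH_D}\psi\|\le C|t|L^{-1}\|\psi\|_5 .$$

Replacing $J_\varepsilon$ by tensoring with $\Phi$ costs a further $CL^{-1}\|\psi\|_3$. This proves (7).

To see that the rate is optimal, take $\psi',\psi\in\mathcal D_3$. By (20) and the symmetry of $H_0$ and $S$,

$$\langle\psi',F\rangle=\langle H_0\psi',\psi_1\rangle=\langle H_D\psi',\psi_1\rangle-\langle S\psi_1',\psi_1\rangle .$$

Lemma 2 shows that $\langle S\psi_1',\psi_1\rangle=-k(\psi',\psi)$. Therefore

$$\langle(H_D+i)\psi',D\psi\rangle=-k(\psi',\psi). \tag{28}$$

Suppose that (7) held with $o(1/L)$. Integration against $e^{-t}$ over $t>0$ would give $\Theta_\varepsilon\psi=o(1/L)$ on $\mathcal D_7$. By density, $k$ would vanish on $\mathcal D_3$.

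But let $\zeta$ be a smooth cutoff near an interior point of a face, independent of $s_a$ close to the wall. The function equal to $(s_a+\kappa_as_a^2/2)\zeta$ for $s_a>0$, and to zero for $s_a<0$, belongs to $\mathcal D_3$. Together with its mirror image in $W_a$, it gives $k(\psi',\psi)\ne0$. Thus the resolvent couples any two adjacent sectors at order exactly $1/L$, and Theorem 1 is proved.

### *3.5 Transitions at the time $L$*

It suffices to prove Theorem 2 for $\Phi\in\mathcal G$. Put $A_\varepsilon=L(H_\varepsilon-E)$. Given $\psi\in\mathcal E$ and $\varphi\in\mathcal D_5$, let $u_\varepsilon=J_\varepsilon(\psi+\varphi/L)$. By (26) and (27),

$$u_\varepsilon\to\psi\otimes\Phi,\qquad A_\varepsilon u_\varepsilon\to\big[-(E-i)D\psi+(H_D-E)\varphi\big]\otimes\Phi. \tag{29}$$

According to (28), the projection of $-(E-i)D\psi$ onto $\mathcal E$ is $K\psi$. The vectors $(H_D-E)\varphi$ are dense in $\mathcal E^\perp$, whether or not $E$ is isolated. We can therefore make the bracket in (29) as close to $K\psi$ as we wish.

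For non-real $z$ we have $\|(A_\varepsilon-z)^{-1}\|\le|\operatorname{Im}z|^{-1}$. It follows that

$$(A_\varepsilon-z)^{-1}\big((K-z)\psi\otimes\Phi\big)\to\psi\otimes\Phi .$$

Since $K-z$ maps $\mathcal E$ onto itself, $f(A_\varepsilon)(\psi\otimes\Phi)\to f(K)\psi\otimes\Phi$ for $f(\lambda)=(\lambda-z)^{-1}$. By the Stone–Weierstrass theorem, the same holds for every continuous $f$ vanishing at infinity.

Choose $f$ with compact support and equal to 1 on the spectrum of $K$. Then $f(A_\varepsilon)(\psi\otimes\Phi)\to\psi\otimes\Phi$. For bounded $\tau$, the functions $e^{-i\tau\lambda}f(\lambda)$ form a relatively compact set in the supremum norm, so the convergence is uniform over them. This proves (9).

## 4. Some examples

### *4.1 The one-dimensional hydrogen atom*

Take $N=2$ and $U=0$, remove the centre of mass, and use atomic units, so that $\kappa=-\sqrt2$. The level $E_n=-1/2n^2$ has a right eigenstate $\psi^n_+$ and its mirror image $\psi^n_-$. When these are normalized in the variable $s$, their squared slope at the origin is $|\kappa|^3/2n^3$. Equation (8) gives

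$$K=\frac1{n^3}\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{30}$$

An electron prepared on the right is found on the left, at time $t=\tau L$, with limiting probability $\sin^2(\tau/n^3)$. The frequency agrees with the even–odd splitting found by Loudon (1959), which checks the constant in (8). The rule described by Cisneros *et al* (1998) thus holds for $t\ll L$, while at $t=\pi n^3L/2$ the electron has changed sides completely.

### *4.2 Electrons in a wire*

Consider $N$ identical charges in a permutation-symmetric well $U$, deep enough for the bottom of the spectrum of $H_D$ to be an eigenvalue. Each chamber then carries a copy of one positive normalized ground state $\phi$, and $\dim\mathcal E=N!$. Let $T_j$ exchange the particles occupying places $j$ and $j+1$. Then

$$K=-\sum_{j=1}^{N-1}I_j(1+T_j),\qquad I_j=\frac1\kappa\int_{\text{face }j}|\partial_n\phi|^2. \tag{31}$$

Every $I_j$ is positive. To see this, average $\phi$ tangentially against the first Dirichlet eigenfunction of a small ball in the face. The result is a function $w(s)>0$ with $w(0)=0$ and $w''\le Cw/s$ for small $s$. If also $w'(0)=0$, then $M(s)=\sup_{0<t\le s}w(t)/t$ satisfies $M(s)\le CsM(s)$, which is impossible for small $s$.

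The rule is therefore broken at times of order $L$ for every $N$. For spin-$\frac12$ fermions with a symmetric $\Phi$, $T_j$ acts as minus the spin exchange, and

$$K=2\sum_jI_j\Big(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14\Big).$$

Chains of this type were obtained by physical arguments for thin wires (Fogler and Pivovarov 2005), and by perturbation theory for contact interactions (Deuretzbacher *et al* 2014, Volosniev *et al* 2014). Theorem 2 derives this one from the three-dimensional Coulomb dynamics.

### *4.3 Optical isomers on a line*

The form (8) connects two different chambers only if they share a face. Hence, if the level $E$ does not occur in two adjacent chambers, $K$ commutes with $G$ and the order survives for all times $O(L)$.

Suppose in particular that $U=0$, that $N\ge3$, and that $\mathcal E$ is spanned by a state of definite order and its mirror image. Reversing the order takes at least three exchanges of neighbours, so $K$ is a multiple of the identity. Such a molecule keeps its handedness on the time scale over which hydrogen has already flipped. This is an elementary analogue of the chiral rule of Pfeifer (1980), and it needs no radiation field.

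## 5. Summary

The left–right rule of the one-dimensional hydrogen atom is the two-particle case of a rule obeyed by every finite system of mobile charges confined to a line. Its CSV is the order of the particles. We have derived it from the three-dimensional Coulomb Hamiltonian with the optimal rate $1/L$, and we have found the Hamiltonian that governs bound states over times of order $L$.

The results have definite limits. The constants are not uniform in $N$, and Theorem 2 does not cover scattering states. A clamped nucleus between two electrons is also excluded, because the wedge then has a right angle and the coefficient $1-4/\nu^2$ in section 3.2 vanishes. Finally, $L$ grows only logarithmically, so at any attainable confinement the rule is approximate.

## References

Baumgartner B, Solovej J P and Yngvason J 2000 *Commun. Math. Phys.* **212** 703

Brummelhuis R and Duclos P 2006 *J. Math. Phys.* **47** 032103 (arXiv:math-ph/0502050)

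Cisneros C, Martínez-y-Romero R P, Núñez-Yépez H N and Salas-Brito A L 1998 *Eur. J. Phys.* **19** 237

Cornean H D, Duclos P and Ricaud B 2007 *Ann. Henri Poincaré* **8** 135 (arXiv:math-ph/0603026)

de Oliveira C R and Verri A A 2012 *J. Math. Phys.* **53** 052104 (arXiv:1205.6437)

Deuretzbacher F, Becker D, Bjerlin J, Reimann S M and Santos L 2014 *Phys. Rev.* A **90** 013611

Duclos P and Hogreve H 2010 *J. Phys. A: Math. Theor.* **43** 474018

Fischer W, Leschke H and Müller P 1995 *J. Math. Phys.* **36** 2313

Fogler M M 2005 *Phys. Rev. Lett.* **94** 056405 (arXiv:cond-mat/0206390)

Fogler M M and Pivovarov E 2005 *Phys. Rev.* B **72** 195344 (arXiv:cond-mat/0510294)

Fournais S, Hoffmann-Ostenhof M, Hoffmann-Ostenhof T and Østergaard Sørensen T 2005 *Commun. Math. Phys.* **255** 183

Gesztesy F 1980 *J. Phys. A: Math. Gen.* **13** 867

Golovaty Y 2019 *Schrödinger operators with Coulomb-like potentials* arXiv:1901.07218

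Klaus M 1980 *J. Phys. A: Math. Gen.* **13** L295

Kondrat'ev V A 1967 *Trans. Moscow Math. Soc.* **16** 227

Loos P-F, Ball C J and Gill P M W 2015 *Phys. Chem. Chem. Phys.* **17** 3196 (arXiv:1406.1343)

Loudon R 1959 *Am. J. Phys.* **27** 649

Núñez-Yépez H N, Vargas C A and Salas-Brito A L 1988 *J. Phys. A: Math. Gen.* **21** L651

Pfeifer P 1980 *Chiral molecules: A superselection rule induced by the radiation field* ETH Dissertation

Volosniev A G, Fedorov D V, Jensen A S, Valiente M and Zinner N T 2014 *Nat. Commun.* **5** 5300 (arXiv:1306.4610)

Wick G C, Wightman A S and Wigner E P 1952 *Phys. Rev.* **88** 101
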